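\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[letterpaper,margin=1.02in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\RP}{\mathrm{RP}}
\newcommand{\WRP}{\mathrm{WRP}}
\newcommand{\DRP}{\mathrm{DRP}}
\newcommand{\IA}{\mathrm{IA}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IS}{\mathrm{IS}}
\newcommand{\IU}{\mathrm{IU}}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\intl}{\mathrm{internal}}
\newcommand{\ORD}{\mathrm{ORD}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Sk}{Sk}
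\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\suc}{succ}

\begin{document}

\title[Internal reflection and the Weak Reflection Principle]{Internal reflection, uniform cofinality, and the Weak Reflection Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that stationary reflection to internally unbounded sets, stationary reflection to internally stationary sets, and internal stationary reflection are equivalent. This refutes both parts of a conjecture of Cox. We show that these principles follow from simultaneous reflection of pairs of stationary sets, and that the Diagonal Reflection Principle is equivalent to its internal version. We also prove, with no assumption on cardinal arithmetic, that the Weak Reflection Principle at $\omega_{n+1}$ implies the Reflection Principle at $\omega_n$ for $2\le n<\omega$.
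\end{abstract}

\maketitle

\section{Introduction}

Foreman-Todorcevic~\cite{FT} sorted the sets $W$ of size $\omega_1$ according to how well $W$ is approximated by its own countable elements. Their classes are IA (internally approachable), IC (internally club), IS (internally stationary), IU (internally unbounded), and Unif (uniform cofinality $\omega_1$). For each class $\Gamma$ there is a principle $\RP_\Gamma$, saying that every stationary set $S$ of countable sets reflects to some $W\in\Gamma$. The Weak Reflection Principle WRP places no restriction on $W$ beyond $|W|=\omega_1\subseteq W$. Fuchino-Usuba~\cite{FU} considered one more principle, now called $\RP_{\intl}$, in which the members of $S$ that are \emph{elements} of $W$ must form a stationary subset of $[W]^\omega$. These principles form a chain:
\begin{equation}\label{eq_Chain}
\RP_{\IA}\Rightarrow\RP_{\IC}\Rightarrow\RP_{\intl}\Rightarrow\RP_{\IS}\Rightarrow\RP_{\IU}\Rightarrow\RP_{\Unif}\Rightarrow\WRP .
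\end{equation}
A superscript $\mu$ will indicate simultaneous reflection of $\mu$ many sets, and DRP will indicate diagonal reflection. The definitions are in Section~\ref{sec_Prelims}.

The first two implications in \eqref{eq_Chain} are strict. Extending work of Krueger~\cite{KruegerIA}, Cox proved:

\begin{theorem}[Cox~\cite{Cox}]\label{thm_Cox}
Relative to large cardinals, $\DRP_{\IC}$ does not imply $\RP_{\IA}$, and $\DRP_{\intl}$ does not imply $\RP_{\IC}$.
\end{theorem}

In the last section of \cite{Cox} he conjectured that the next two implications, $\RP_{\intl}\Rightarrow\RP_{\IS}$ and $\RP_{\IS}\Rightarrow\RP_{\IU}$, are strict as well. He returned to the problem in Question 6.1 of \cite{CoxFilt}. We show that both implications reverse, and so does the one after them.

\begin{theorem}\label{thm_Main}
Let $\mu$ be a cardinal with $1\le\mu\le\omega_1$. Then
\[
\RP^\mu_{\intl}\iff\RP^\mu_{\IS}\iff\RP^\mu_{\IU}\iff\RP^\mu_{\Unif}.
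\]
More precisely, if $\theta\ge\omega_2$ is regular and $\lambda=|H_\theta|^+$, then $\RP^\mu_{\Unif}(\lambda)$ implies $\RP^\mu_{\intl}(\theta)$.
\end{theorem}

The idea is to reflect a different stationary set, consisting of countable $y\subseteq H_\lambda$ for which the ordinal $\sup(y\cap\lambda)$ codes $y\cap H_\theta$. A reflection point of uniform cofinality contains these ordinals, and therefore contains the sets that they code.

Fuchino-Usuba~\cite{FU} showed that $\RP_{\IU}$ is equivalent to Fleissner's Axiom R. They also showed that $\RP_{\intl}$ is equivalent both to their game principle $G^{\downarrow\downarrow}$ and to the form of Strong Chang's Conjecture called Global $\mathrm{SCC}^{\mathrm{cof}}_{\mathrm{gap}}$ in \cite{Cox}. So Theorem~\ref{thm_Main} has the following consequence, which they obtained under the Continuum Hypothesis.

\begin{corollary}
Axiom R, $G^{\downarrow\downarrow}$, and Global $\mathrm{SCC}^{\mathrm{cof}}_{\mathrm{gap}}$ are equivalent.
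\end{corollary}

We turn to the last implication in \eqref{eq_Chain}. Foreman-Todorcevic proved that $\WRP^3$ implies $\RP_{\Unif}$ (Corollary 20 of \cite{FT}). We weaken the hypothesis to $\WRP^2$ and strengthen the conclusion to $\RP_{\intl}$. For infinite families and for diagonal reflection, the entire part of \eqref{eq_Chain} to the right of $\RP_{\IC}$ collapses.

\begin{theorem}\label{thm_Simult}
If $1\le\mu\le\omega_1$, then $\WRP^{\mu+1}$ implies $\RP^\mu_{\intl}$. In particular $\WRP^2$ implies $\RP_{\intl}$, and $\WRP^\mu$ is equivalent to $\RP^\mu_{\intl}$ for $\mu\in\{\omega,\omega_1\}$.
\end{theorem}

\begin{theorem}\label{thm_Diag}
$\DRP$, $\DRP_{\IU}$, $\DRP_{\IS}$, and $\DRP_{\intl}$ are equivalent.
\end{theorem}

Figure~\ref{fig_Summary} shows the resulting picture.

\begin{figure}[ht]
\caption{Implications provable in ZFC. The four leftmost horizontal arrows cannot be reversed, by Theorem~\ref{thm_Cox}.}\label{fig_Summary}
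\[
\xymatrix@R=1.2pc@C=1.5pc{
\DRP_{\IA}\ar[r]\ar[dd] & \DRP_{\IC}\ar[r]\ar[dd] & {\DRP_{\intl}\Leftrightarrow\DRP_{\IS}\Leftrightarrow\DRP_{\IU}\Leftrightarrow\DRP}\ar[d] & \\
 & & \WRP^2\ar[d] & \\
\RP_{\IA}\ar[r] & \RP_{\IC}\ar[r] & {\RP_{\intl}\Leftrightarrow\RP_{\IS}\Leftrightarrow\RP_{\IU}\Leftrightarrow\RP_{\Unif}}\ar[r] & \WRP
}
\]
\end{figure}

It remains to consider WRP itself, where only one set is reflected at a time. For regular $\kappa\ge\omega_2$, let $\WRP([\kappa]^\omega)$ say that every stationary subset of $[\kappa]^\omega$ reflects to some $W\subseteq\kappa$ with $|W|=\omega_1\subseteq W$. The Reflection Principle $\RP([\kappa]^\omega)$ adds the demand that the order type of $W$ have cofinality $\omega_1$. Whether this demand is redundant is an old problem. At $\omega_2$ the following is known.

\begin{theorem}\label{thm_Known}\leavevmode
\begin{enumerate}
\item \textup{(K\"onig-Larson-Yoshinobu~\cite{KLY})} If $2^{\omega_1}=\omega_2$, then $\WRP([\omega_2]^\omega)$ implies $\RP([\omega_2]^\omega)$.
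\item \textup{(Krueger~\cite{KruegerWRP})} Relative to large cardinals, it is consistent that $\WRP([\omega_2]^\omega)$ holds and $\RP([\omega_2]^\omega)$ fails.
\end{enumerate}
\end{theorem}

We prove that weak reflection at the next cardinal can take the place of cardinal arithmetic.

\begin{theorem}\label{thm_Single}
If $2\le n<\omega$, then $\WRP([\omega_{n+1}]^\omega)$ implies $\RP([\omega_n]^\omega)$. Moreover, $\WRP([\omega_3]^\omega)$ implies that every stationary subset of $[\omega_2]^\omega$ reflects internally to an elementary submodel of $H_{\omega_2}$.
\end{theorem}

Thus WRP implies $\RP([\omega_n]^\omega)$ whenever $2\le n<\omega$. Krueger's part of Theorem~\ref{thm_Known} shows that $\omega_3$ cannot be lowered to $\omega_2$ in the case $n=2$. We have not been able to decide whether WRP implies the full principle $\RP_{\intl}$; this is the only arrow in \eqref{eq_Chain} whose reversibility is left open.

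Section~\ref{sec_Prelims} contains definitions and standard facts. Section~\ref{sec_Suprema} constructs the two kinds of stationary sets on which the proofs depend. Theorems~\ref{thm_Main}, \ref{thm_Simult}, and \ref{thm_Diag} are proved in Section~\ref{sec_Equiv}, and Theorem~\ref{thm_Single} in Section~\ref{sec_Single}. Section~\ref{sec_Closing} discusses the remaining questions.

\section{Preliminaries}\label{sec_Prelims}

We work in ZFC and follow the notation of Jech~\cite{Jech}. We write $[X]^\omega$ for the set of countable subsets of $X$, and $\cof(\omega)$ for the class of ordinals of cofinality $\omega$. The class $\{W : |W|=\omega_1\subseteq W\}$ is denoted $\wp^*$.

\subsection{Stationary sets}

Let $\omega_1\subseteq X$. A set $S\subseteq[X]^\omega$ is stationary iff for every $F:X^{<\omega}\to X$ some member of $S$ is closed under $F$. The phrase ``stationarily many $W\in\wp^*$ with $W\subseteq X$'' has the analogous meaning. For $W\in\wp^*$, we say that $S$ \textbf{reflects to} $W$ if $S\cap[W\cap X]^\omega$ is stationary in $[W\cap X]^\omega$. It \textbf{reflects internally to} $W$ if $S\cap W\cap[W\cap X]^\omega$ is stationary in $[W\cap X]^\omega$. The following facts will be used freely (see Chapter 8 of \cite{Jech}).

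\begin{fact}\label{fact_Basic}
Let $\omega_1\subseteq X\subseteq Z$.
\begin{enumerate}
\item If $S\subseteq[X]^\omega$ is stationary, so is $\{y\in[Z]^\omega : y\cap X\in S\}$. If $S'\subseteq[Z]^\omega$ is stationary, so is $\{y\cap X : y\in S'\}$.
\item \textup{(Fodor's Lemma)} A function that assigns to each member $y$ of a stationary set a finite sequence from $y$ is constant on a stationary subset.
\item If $S\subseteq[X]^\omega$ reflects to $W$, then $W\cap X$ is a directed union of members of $S$. So if all members of $S$ are closed under a given finitary function, or are elementary in a given structure, then the same is true of $W\cap X$.
\end{enumerate}
\end{fact}

\subsection{Classes of sets of size $\omega_1$}

A set $W\in\wp^*$ belongs to \textbf{IC}, \textbf{IS}, or \textbf{IU} if $W\cap[W]^\omega$ contains a club, is stationary, or is $\subseteq$-cofinal in $[W]^\omega$, respectively. It belongs to \textbf{IA} if it is the union of a continuous increasing $\omega_1$-sequence of countable sets whose proper initial segments all lie in $W$. It belongs to \textbf{Unif} if $\cf(\sup(W\cap\kappa))=\omega_1$ for each regular uncountable $\kappa\in W$. The next lemma is well known.

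\begin{lemma}\label{lem_Closure}
Let $\theta\ge\omega_2$ be regular, $W\in\wp^*$, and $W\prec(H_\theta,\in)$.
\begin{enumerate}
\item\label{item_IUUnif} If $W\in\IU$, then $W\in\Unif$.
\item\label{item_Gap} Suppose $a\subseteq W\cap\ORD$ is countable, $\alpha=\sup(a)<\sup(W\cap\ORD)$, and $\alpha\notin W$. Let $\alpha^*$ be the least ordinal of $W$ above $\alpha$, and $\kappa=\cf(\alpha^*)$. Then $\kappa\in W$, $\kappa\ge\omega_2$, and $\cf(\sup(W\cap\kappa))=\omega$; in particular $W\notin\Unif$. Also, $\alpha$ belongs to every club subset of $\alpha^*$ that lies in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{item_IUUnif}, let $\kappa\in W$ be regular and uncountable. A countable subset of $W\cap\kappa$ is covered by a countable $b\in W$, so it is bounded by $\sup(b\cap\kappa)+1\in W\cap\kappa$.

For \eqref{item_Gap}, note that $\cf(\alpha)=\omega$, that $\alpha^*$ is a limit ordinal, and that $\sup(W\cap\alpha^*)=\alpha$. Take an increasing cofinal $f:\kappa\to\alpha^*$ in $W$. By elementarity $f$ maps $W\cap\kappa$ cofinally into $\alpha$, so $\cf(\sup(W\cap\kappa))=\omega$. If $\kappa\le\omega_1$, then $\kappa\subseteq W$, which would give $\alpha=\alpha^*$. Finally, a club subset of $\alpha^*$ that lies in $W$ is unbounded below $\alpha$, and so contains $\alpha$.
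\end{proof}

\subsection{Stationary reflection principles}

Let $\theta\ge\omega_2$ be regular, $\Gamma\subseteq\wp^*$, and $1\le\mu\le\omega_1$. The principle $\RP^\mu_\Gamma(\theta)$ says that for each family of at most $\mu$ stationary subsets of $[H_\theta]^\omega$, there is a $W\in\Gamma$ with $W\subseteq H_\theta$ to which all of them reflect. When $\Gamma=\wp^*$ we write $\WRP^\mu(\theta)$. The principle $\RP^\mu_{\intl}(\theta)$ is obtained from $\WRP^\mu(\theta)$ by requiring the reflection to be internal.

Put $\theta^*=(2^\theta)^+$. Following \cite{CoxDRP,Cox}, $\DRP_\Gamma(\theta)$ says that for stationarily many $W\in\wp^*$ with $W\subseteq H_{\theta^*}$, we have $W\cap H_\theta\in\Gamma$ and every stationary $S\subseteq[H_\theta]^\omega$ with $S\in W$ reflects to $W$. When $\Gamma=\wp^*$ we write $\DRP(\theta)$, and requiring the reflection to be internal gives $\DRP_{\intl}(\theta)$.

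An omitted $\mu$ is $1$. An omitted $\theta$ means that the principle holds for all regular $\theta\ge\omega_2$. By Fact~\ref{fact_Basic}, WRP implies $\WRP([\lambda]^\omega)$ for all regular $\lambda\ge\omega_2$, and $\WRP([\lambda]^\omega)$ implies $\WRP([\kappa]^\omega)$ when $\omega_2\le\kappa\le\lambda$. In Section~\ref{sec_Single} we will need:

\begin{fact}[Todorcevic; see Chapter 37 of \cite{Jech}, or \cite{FJZ}]\label{fact_Continuum}
$\WRP([\omega_2]^\omega)$ implies $2^\omega\le\omega_2$.
\end{fact}

\section{Controlling the suprema of a countable model}\label{sec_Suprema}

The arguments of this section belong to the combinatorics of Namba trees and closed games, as developed in Rubin-Shelah~\cite{RS}, Velickovic~\cite{Vel}, and Foreman-Magidor~\cite{FM}. Tying $\sup(y\cap\lambda)$ to other information about $y$ through a partition into stationary sets is also a familiar device; see \cite{FMS} and \cite{FT}. A close relative of Theorem~\ref{thm_Coding} is Lemma 3.5 of Fuchs~\cite{Fuchs}, which moves the supremum of a model while fixing its lower part, and which is applied to ordinal reflection in Fuchs-Sakai~\cite{FS}. For our purposes the supremum has to code the whole lower part.

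\subsection{Coding a trace by a supremum}

A \textbf{branch} of a set $T$ of finite sequences is an $\omega$-sequence all of whose finite initial segments are in $T$.

\begin{lemma}\label{lem_Trees}
Let $\lambda$ be regular and uncountable, and let $D\subseteq\lambda$ be unbounded. Let $\mathcal T$ be a family of fewer than $\lambda$ subsets of $\lambda^{<\omega}$ such that every strictly increasing $\omega$-sequence from $D$ is a branch of some member of $\mathcal T$. Then there are $T\in\mathcal T$ and a club $C\subseteq\lambda$ such that each $\alpha\in C\cap\cof(\omega)$ is the supremum of a strictly increasing branch of $T$ with values in $D$.
\end{lemma}

\begin{proof}
For $T\in\mathcal T$ consider the following game. In round $m$, Player I plays $\alpha_m<\lambda$, and Player II plays $\beta_m\in D$ above $\alpha_m$ and above her earlier moves. Player II wins iff $\langle\beta_m : m<\omega\rangle$ is a branch of $T$. The game is closed, so it is determined.

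Suppose Player I has a winning strategy $\sigma_T$ for every $T\in\mathcal T$. Since $|\mathcal T|<\lambda$, there is a strictly increasing sequence from $D$ such that $\beta_m>\sigma_T(\beta_0,\dots,\beta_{m-1})$ for all $m$ and all $T$. It is a branch of some $T$, and then it defeats $\sigma_T$.

So Player II has a winning strategy $\tau:\lambda^{<\omega}\to\lambda$ for some $T$. Let $C$ be the club of ordinals closed under $\tau$. Given $\alpha\in C\cap\cof(\omega)$, let Player I play a sequence cofinal in $\alpha$. The responses of $\tau$ form the required branch.
\end{proof}

\begin{definition}\label{def_Coding}
Suppose $\omega_1\subseteq X$, $\lambda>|[X]^\omega|$ is regular, and $X\cup\lambda\subseteq Z$. A \textbf{coding function} is a map $c:\lambda\to[X]^\omega$ that takes each value in $[X]^\omega$ on a stationary subset of $\lambda\cap\cof(\omega)$. For $S\subseteq[X]^\omega$, let
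\[
S^c=\{y\in[Z]^\omega : y\cap X\in S\text{ and }c(\sup(y\cap\lambda))=y\cap X\}.
\]
\end{definition}

Coding functions exist because $\lambda\cap\cof(\omega)$ splits into $\lambda$ many stationary sets.

\begin{theorem}\label{thm_Coding}
In the situation of Definition~\ref{def_Coding}:
\begin{enumerate}
\item\label{item_CodeStat} If $S$ is stationary in $[X]^\omega$, then $S^c$ is stationary in $[Z]^\omega$.
\item\label{item_CodeCof} If $S^c$ reflects to $W\in\wp^*$, then $W\cap\lambda$ has no countable cofinal subset.
\end{enumerate}
\end{theorem}

\begin{proof}
For \eqref{item_CodeStat}, fix $F:Z^{<\omega}\to Z$ and write $\cl_F$ for closure under $F$. For $x\in S$ let
\[
T_x=\{s\in\lambda^{<\omega} : \cl_F(x\cup\ran s)\cap X=x\}.
\]
For any $\vec\beta\in\lambda^\omega$, the set of $x\in[X]^\omega$ with $\cl_F(x\cup\ran\vec\beta)\cap X=x$ is a club. It meets $S$, so $\vec\beta$ is a branch of some $T_x$. Since $|S|<\lambda$, Lemma~\ref{lem_Trees} applies with $D=\lambda$. Let $T_x$ and $C$ be as in its conclusion.

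As $|X|<\lambda$, club many $\alpha<\lambda$ satisfy $\cl_F(X\cup\alpha)\cap\lambda=\alpha$. Choose such an $\alpha$ in $C\cap\cof(\omega)$ with $c(\alpha)=x$, and a strictly increasing branch $\vec\beta$ of $T_x$ with supremum $\alpha$. Then $y=\cl_F(x\cup\ran\vec\beta)$ satisfies $y\cap X=x$ and $\sup(y\cap\lambda)=\alpha$. So $y\in S^c$, and $y$ is closed under $F$.

For \eqref{item_CodeCof}, suppose $a$ is countable and cofinal in $W\cap\lambda$. Choose $\xi\in\omega_1\setminus c(\sup a)$. No $y$ with $a\cup\{\xi\}\subseteq y\subseteq W$ can belong to $S^c$, so $S^c$ does not reflect to $W$.
\end{proof}

\subsection{A stationary set that reflects only with uniform cofinality}

The proof of the next theorem follows the Foreman-Magidor proof of mutual stationarity in cofinality $\omega$ (\cite{FM}; see also \cite{FT}). What we need from it is that a bound on $y\cap\omega_1$ can be fixed before any of the other suprema are chosen.

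\begin{theorem}\label{thm_Uniform}
For every regular $\theta>\omega_2$ there is a stationary $U_\theta\subseteq[H_\theta]^\omega$ such that $W\cap H_\theta\in\Unif$ whenever $U_\theta$ reflects to $W\in\wp^*$.
\end{theorem}

\begin{proof}
Let $R$ be the set of regular cardinals in $[\omega_2,\theta)$. For $\kappa\in R$ fix $g_\kappa:\kappa\to\omega_1$ taking each value in $\omega_1$ on a stationary subset of $\kappa\cap\cof(\omega)$. Let $U_\theta$ be the set of countable $y\prec(H_\theta,\in)$ such that
\[
y\cap\omega_1\subseteq g_\kappa(\sup(y\cap\kappa))\quad\text{for all }\kappa\in y\cap R.
\]
Suppose $U_\theta$ reflects to $W$ and $\kappa\in W\cap R$. If $a$ were a countable cofinal subset of $W\cap\kappa$, then no $y$ with $a\cup\{\kappa,g_\kappa(\sup a)\}\subseteq y\subseteq W$ could be in $U_\theta$. Hence $W\cap H_\theta\in\Unif$.

It remains to see that $U_\theta$ is stationary. Fix $F:H_\theta^{<\omega}\to H_\theta$ and let $\mathfrak A=(H_\theta,\in,\lhd,F)$, where $\lhd$ is a wellorder. For a finite or infinite sequence $s$ of ordinals below $\theta$, let $N_s=\Sk^{\mathfrak A}(\ran s)$. List the Skolem terms of $\mathfrak A$ as $\langle t_m : m<\omega\rangle$ so that each occurs infinitely often and the variables of $t_m$ are among the first $m$. For $s\in\theta^{<\omega}$, let $\kappa_s=t_{|s|}(s)$ if this value is in $R$, and $\kappa_s=\omega_2$ otherwise. Then
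\begin{equation}\label{eq_Tags}
\text{if }b\in\theta^\omega\text{ and }\kappa\in N_b\cap R,\text{ then }\kappa=\kappa_{b\rest m}\text{ for infinitely many }m.
\end{equation}

Let $a\subseteq R$ be finite. By an \textbf{$a$-tree with stem $r$} we mean a set $T\subseteq\theta^{<\omega}$, closed under initial segments, such that $r\in T$, every node of $T$ is comparable with $r$, and for every $s\in T$ extending $r$:
\begin{itemize}
\item the set $\suc_T(s)=\{\beta : s^\frown\beta\in T\}$ is a nonempty subset of $\kappa_s$; and
\item if $\kappa_s\notin a$, then $\suc_T(s)$ is unbounded in $\kappa_s$.
\end{itemize}

\begin{claim}\label{clm_Thin}
Let $T$ be an $a$-tree with stem $r$, and let $\kappa\in(R\cup\{\omega_1\})\setminus a$. There is a club $C\subseteq\kappa$ such that for each $\alpha\in C\cap\cof(\omega)$ there is an $\big((a\cup\{\kappa\})\cap R\big)$-tree $T'\subseteq T$ with stem $r$, all of whose branches $b$ satisfy:
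\begin{enumerate}
\item $N_b\cap\kappa\subseteq\alpha$;
\item if $\kappa\in N_b\cap R$, then $\sup(N_b\cap\kappa)=\alpha$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm_Thin}]
For $0<\alpha<\kappa$ define a game $G_\alpha$ that starts at the node $r$. At a node $s$, Player I names an ordinal $\xi$, subject to:
\[
\xi=0\text{ if }\kappa_s\in a,\qquad \xi<\alpha\text{ if }\kappa_s=\kappa,\qquad \xi<\kappa_s\text{ otherwise.}
\]
Player II chooses $\beta\ge\xi$ in $\suc_T(s)$, and play moves to $s^\frown\beta$. Player II wins iff $N_s\cap\kappa\subseteq\alpha$ for every node $s$ that is visited. This is a closed game.

Let $A$ be the set of $\alpha$ for which Player I has a winning strategy $\sigma_\alpha$. We regard $\sigma_\alpha$ as assigning a legal move to every node of $T$ extending $r$. Suppose $A$ is stationary. For a large regular $\chi$, take $M\prec H_\chi$ that contains $\mathfrak A$, $T$, $r$, $\kappa$, $s\mapsto\kappa_s$, and $\langle\sigma_\gamma : \gamma\in A\rangle$, with $\alpha:=M\cap\kappa\in A$. Consider a node $s\in M\cap T$ extending $r$.
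\begin{itemize}
\item If $\kappa_s\in a$ or $\kappa_s\le\kappa$, then $\sigma_\alpha(s)<\alpha$, so $\sigma_\alpha(s)\in M$. (When $\kappa_s<\kappa$, use that $\kappa_s\in M\cap\kappa=\alpha$.)
\item Otherwise $\sup_{\gamma\in A}\sigma_\gamma(s)$ is an element of $M\cap\kappa_s$ that is at least $\sigma_\alpha(s)$.
\end{itemize}
In either case, by elementarity Player II has a legal reply to $\sigma_\alpha(s)$ in $M$. So she can play against $\sigma_\alpha$ visiting only nodes $s\in M$. For these $N_s\subseteq M$, so she wins, a contradiction.

Let $C$ be a club of nonzero ordinals disjoint from $A$, and let $\alpha\in C\cap\cof(\omega)$. Fix a winning strategy for Player II in $G_\alpha$ and an increasing sequence $\langle\alpha_m : m<\omega\rangle$ cofinal in $\alpha$. Consider the plays in which she follows this strategy, and Player I names $\alpha_{|s|}$ at every node $s$ with $\kappa_s=\kappa$. Let $T'$ consist of the nodes visited in such plays, together with the initial segments of $r$. At a node with $\kappa_s\notin a\cup\{\kappa\}$, Player I may name any $\xi<\kappa_s$, so $T'$ is a tree of the required kind. Clause (1) holds because the strategy is winning. Clause (2) then follows from \eqref{eq_Tags}.
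\end{proof}

The set of all finite $s$ with $s(m)<\kappa_{s\rest m}$ for each $m<|s|$ is an $\emptyset$-tree with empty stem. Apply the claim to it with $\kappa=\omega_1$. This gives $i<\omega_1$ and an $\emptyset$-tree $T_0$, with empty stem $r_0$, such that $N_b\cap\omega_1\subseteq i$ for every branch $b$ of $T_0$. Let $a_0=\emptyset$.

Suppose $T_m$ is an $a_m$-tree with a stem $r_m$ of length $m$. Let $\kappa=\kappa_{r_m}$ and $a_{m+1}=a_m\cup\{\kappa\}$. If $\kappa\in a_m$, let $T'=T_m$. Otherwise obtain $T'\subseteq T_m$ from the claim, using an $\alpha$ with $g_\kappa(\alpha)=i$. Let $r_{m+1}$ be an immediate successor of $r_m$ in $T'$, and let $T_{m+1}$ consist of the nodes of $T'$ comparable with $r_{m+1}$.

Then $b=\bigcup_m r_m$ is a branch of every $T_m$. The model $y=N_b$ is closed under $F$, and $y\cap\omega_1\subseteq i$. By \eqref{eq_Tags} the claim was applied to each $\kappa\in y\cap R$ at some stage, so $g_\kappa(\sup(y\cap\kappa))=i$. Hence $y\in U_\theta$.
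\end{proof}

\section{Equivalence of stationary reflection principles}\label{sec_Equiv}

Throughout this section $\theta\ge\omega_2$ is regular and $\lambda=|H_\theta|^+$. Since $[H_\theta]^\omega\subseteq H_\theta$, Definition~\ref{def_Coding} applies with $X=H_\theta$ and $Z=H_\lambda$. Fix a coding function $c:\lambda\to[H_\theta]^\omega$.

\begin{lemma}\label{lem_Decode}
Suppose $W\in\Unif$, $W\prec(H_\lambda,\in,c)$, and $S\subseteq[H_\theta]^\omega$. If $S^c$ reflects to $W$, then $S$ reflects internally to $W\cap H_\theta$.
\end{lemma}

\begin{proof}
Let $y\in S^c\cap[W]^\omega$ and $\alpha=\sup(y\cap\lambda)$. By Theorem~\ref{thm_Coding}\eqref{item_CodeCof}, $\alpha<\sup(W\cap\lambda)$. Since $W\in\Unif$, Lemma~\ref{lem_Closure}\eqref{item_Gap} gives $\alpha\in W$. Therefore $y\cap H_\theta=c(\alpha)$ is an element of $W\cap H_\theta$. So
\[
\{y\cap H_\theta : y\in S^c\cap[W]^\omega\}\subseteq S\cap W\cap H_\theta,
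\]
and the set on the left is stationary in $[W\cap H_\theta]^\omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_Main}}

Assume $\RP^\mu_{\Unif}(\lambda)$, and let $\mathcal S$ be a nonempty family of at most $\mu$ stationary subsets of $[H_\theta]^\omega$. By Theorem~\ref{thm_Coding}, for each $S\in\mathcal S$ the set
\[
\{y\in S^c : y\prec(H_\lambda,\in,c)\}
\]
is stationary. Take $W\in\Unif$ with $W\subseteq H_\lambda$ to which all of these sets reflect. Then $W\prec(H_\lambda,\in,c)$, and by Lemma~\ref{lem_Decode} every $S\in\mathcal S$ reflects internally to $W\cap H_\theta$. This proves $\RP^\mu_{\intl}(\theta)$.

The implications $\RP^\mu_{\intl}\Rightarrow\RP^\mu_{\IS}\Rightarrow\RP^\mu_{\IU}$ are immediate. For $\RP^\mu_{\IU}\Rightarrow\RP^\mu_{\Unif}$, shrink the given stationary sets so that they consist of elementary submodels of $H_\theta$, and use Lemma~\ref{lem_Closure}\eqref{item_IUUnif}. \qed

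\subsection{Proof of Theorem~\ref{thm_Simult}}

Assume $\WRP^{\mu+1}(\lambda)$. Given at most $\mu$ stationary subsets of $[H_\lambda]^\omega$, reflect them together with the set $U_\lambda$ of Theorem~\ref{thm_Uniform}. The common reflection point is in Unif. So $\RP^\mu_{\Unif}(\lambda)$ holds, and $\RP^\mu_{\intl}(\theta)$ follows by Theorem~\ref{thm_Main}. \qed

\subsection{Proof of Theorem~\ref{thm_Diag}}

Considering $S=[H_\theta]^\omega$ shows that $\DRP_{\intl}$ implies $\DRP_{\IS}$, and clearly $\DRP_{\IS}\Rightarrow\DRP_{\IU}\Rightarrow\DRP$. We show that $\DRP(\lambda)$ implies $\DRP_{\intl}(\theta)$.

Fix $F:H_{\theta^*}^{<\omega}\to H_{\theta^*}$. By $\DRP(\lambda)$ there is a $W\in\wp^*$ such that:
\begin{itemize}
\item $W\prec(H_{\lambda^*},\in)$ and $H_\theta,H_\lambda,c,U_\lambda\in W$;
\item $W\cap H_{\theta^*}$ is closed under $F$; and
\item every stationary subset of $[H_\lambda]^\omega$ that lies in $W$ reflects to $W$.
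\end{itemize}
Then $W\cap H_\lambda\prec(H_\lambda,\in,c)$. Since $U_\lambda$ reflects to $W$, we have $W\cap H_\lambda\in\Unif$. If $S\in W$ is stationary in $[H_\theta]^\omega$, then $S^c$ is stationary and lies in $W$, so it reflects to $W\cap H_\lambda$. By Lemma~\ref{lem_Decode}, $S$ reflects internally to $W\cap H_\theta$, and hence to $W\cap H_{\theta^*}$. As $F$ was arbitrary, $\DRP_{\intl}(\theta)$ holds. \qed

\section{Reflection of a single stationary set}\label{sec_Single}

In this section we prove Theorem~\ref{thm_Single}. Fix $n$ with $2\le n<\omega$, and let $\kappa=\omega_n$ and $\lambda=\omega_{n+1}$. We can no longer reflect an auxiliary set alongside the given one. Instead we shrink $S^c$ until it cannot reflect to any $W$ with $\cf(\sup(W\cap\kappa))=\omega$. The counting in Lemma~\ref{lem_Labels} is adapted from Shelah's proof, by strongly almost disjoint families, that a regular cardinal $\nu$ satisfies $\cf(\nu)=\cf(|\nu|)$ in any outer model preserving $\nu^+$ (see \cite{Shelah}).

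\subsection{Marked sets}

Let $\lhd$ wellorder $H_{\lambda^+}$, and let $\Sk$ denote Skolem hulls in $(H_{\lambda^+},\in,\lhd)$. For $\nu\in\{\kappa,\lambda\}$, call $z$ a \textbf{$\nu$-hull} if $z=\Sk(z)\cap\nu$. The countable $\nu$-hulls form a club in $[\nu]^\omega$, and a directed union of $\nu$-hulls is a $\nu$-hull.

Let $\langle f_\beta : \beta<\lambda\rangle$ be the $\lhd$-least sequence of functions from $\kappa$ to $\kappa$ that is strictly increasing modulo bounded sets. For each $\alpha<\lambda$ there is an $h_\alpha:\alpha\to\kappa$ such that for distinct $\beta,\beta'<\alpha$,
\begin{equation}\label{eq_Free}
f_\beta(\xi)\ne f_{\beta'}(\xi)\quad\text{whenever }\max(h_\alpha(\beta),h_\alpha(\beta'))\le\xi<\kappa.
\end{equation}
To see this, list $\alpha$ in order type at most $\kappa$, and choose $h_\alpha(\beta)$ above all points where $f_\beta$ agrees with one of the fewer than $\kappa$ functions listed before it. We take $h_\alpha$ to be $\lhd$-least.

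For a $\kappa$-hull or $\lambda$-hull $W\in\wp^*$, the \textbf{pattern} of $W$ is
\[
B(W)=\{k : 2\le k\le n\text{ and }\cf(\sup(W\cap\omega_k))=\omega\}.
\]
For each $\delta\in\kappa\cap\cof(\omega)$ fix a cofinal $\ell_\delta:\omega\to\delta$. Let $B\subseteq\{2,\dots,n\}$, and let $z$ be either a countable hull or a hull in $\wp^*$ with pattern $B$. Define
\[
d_B(z)=\big\{\min\big(z\setminus\ell_{\sup(z\cap\omega_k)}(m)\big) : k\in B,\ m<\omega\big\}.
\]
This is a countable subset of $z\cap\kappa$ that depends only on $z\cap\kappa$, and $d_B(z)\cap\omega_k$ is cofinal in $z\cap\omega_k$ for each $k\in B$. It follows from the definition that for countable hulls $z$,
\begin{equation}\label{eq_Stable}
\text{if }B=B(W)\text{ and }d_B(W)\subseteq z\subseteq W,\text{ then }d_B(z)=d_B(W).
\end{equation}

\begin{definition}
A \textbf{label from} a set $z$ is a triple $t=(i_t,\zeta_t,p_t)$, where $i_t,\zeta_t\in z\cap\omega_1$ and $p_t$ is a finite subset of $z\cap\kappa$. For a countable $d\subseteq\kappa$, let
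\[
P(d,t)=\{\beta<\lambda : f_\beta[d]\subseteq\Sk(d\cup i_t\cup p_t)\}.
\]
A countable $\lambda$-hull $y$ is \textbf{$B$-marked} if there is a label $t$ from $y$ such that $y\cap P(d_B(y),t)$ is cofinal in $y$ and has order type at most $\zeta_t$.
\end{definition}

The first of the next two lemmas says that $B$-marked sets do not reflect with pattern $B$. The second will be used to produce $B$-marked sets.

\begin{lemma}\label{lem_NoReflect}
Suppose $W\in\wp^*$ is a $\lambda$-hull with no countable cofinal subset, and $B=B(W)$. Then the $B$-marked subsets of $W$ form a nonstationary subset of $[W]^\omega$.
\end{lemma}

\begin{proof}
Suppose not, and let $d=d_B(W)$. By \eqref{eq_Stable} and Fodor's Lemma there are a single label $t$ and a stationary $E\subseteq[W]^\omega$ such that for all $y\in E$, the set $y\cap P(d,t)$ is cofinal in $y$ and has order type at most $\zeta_t$. Then $W\cap P(d,t)$ is cofinal in $W$, so it is uncountable. Some $y\in E$ contains its first $\zeta_t+1$ elements, a contradiction.
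\end{proof}

\begin{lemma}\label{lem_Labels}
Suppose $W\in\wp^*$ is a $\lambda$-hull, $B=B(W)$, $n\in B$, and $d=d_B(W)$. Let $\alpha\in W$, and let $e\subseteq W\cap\alpha$ be countable. Then there is a label $t$ from $W$ such that $e\subseteq P(d,t)$ and $\otp(W\cap\alpha\cap P(d,t))\le\zeta_t$.
\end{lemma}

\begin{proof}
We first show, by induction on $k$ with $1\le k\le n$, that each countable $a\subseteq W\cap\omega_k$ is contained in $\Sk(d\cup i\cup p)$ for some $i<\omega_1$ and finite $p\subseteq W\cap\kappa$. This is clear for $k=1$. Let $k\ge2$. If $k\in B$, let $u=d\cap\omega_k$. If $k\notin B$, let $u$ consist of a single element of $W\cap\omega_k$ above $\sup(a)$. Either way, each element of $a$ is below an element of $u$. For $\eta\in u$ let $\pi_\eta$ be the $\lhd$-least injection from $\eta$ into $\omega_{k-1}$. Then
\[
a'=\{\pi_\eta(\xi) : \eta\in u,\ \xi\in a\cap\eta\}
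\]
is a countable subset of $W\cap\omega_{k-1}$, and $a\subseteq\Sk(a'\cup u)$. Apply the induction hypothesis to $a'$, and add the element of $u$ to $p$ if $k\notin B$. This completes the induction.

Now $\bigcup_{\beta\in e}f_\beta[d]$ is a countable subset of $W\cap\kappa$, so it is contained in some such $b=\Sk(d\cup i\cup p)$. Let $P=\{\beta\in W\cap\alpha : f_\beta[d]\subseteq b\}$; then $e\subseteq P$. For $\beta\in P$ we have $h_\alpha(\beta)\in W\cap\kappa$. Since $n\in B$, the set $d$ is cofinal in $W\cap\kappa$, so we may pick $\xi_\beta\in d$ above $h_\alpha(\beta)$. By \eqref{eq_Free}, the map
\[
\beta\mapsto(\xi_\beta,f_\beta(\xi_\beta))
\]
is an injection from $P$ into the countable set $d\times b$. So $t=(i,\otp(P),p)$ is a label from $W$, and it is as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_Single}}

Assume $\WRP([\lambda]^\omega)$. By Fact~\ref{fact_Continuum} we have $2^\omega\le\omega_2$, so $|[\kappa]^\omega|=\kappa$ by the Hausdorff formula. Thus Definition~\ref{def_Coding} applies with $X=\kappa$ and $Z=\lambda$. Let $c:\lambda\to[\kappa]^\omega$ be the $\lhd$-least coding function.

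Let $S\subseteq[\kappa]^\omega$ be stationary. We may assume that it consists of $\kappa$-hulls. For stationary $S'\subseteq S$ let
\[
\mathcal B(S')=\{B(W) : W\in\wp^*,\ W\subseteq\kappa,\ S'\text{ reflects to }W,\text{ and }n\in B(W)\}.
\]
This is a finite set, possibly empty, and it can only decrease when $S'$ is shrunk. So after shrinking $S$ we may assume that
\begin{equation}\label{eq_Homog}
\mathcal B(S')=\mathcal B(S)\text{ for every stationary }S'\subseteq S.
\end{equation}
Write $\mathcal B=\mathcal B(S)$, and let
\[
S^*=\{y\in S^c : y\text{ is a $\lambda$-hull and is $B$-marked for every }B\in\mathcal B\}.
\]

\begin{lemma}\label{lem_StarStat}
$S^*$ is stationary in $[\lambda]^\omega$.
\end{lemma}

\begin{proof}
Fix $F:\lambda^{<\omega}\to\lambda$. For $z\subseteq\lambda$ let $\cl(z)=\Sk(z\cup\{F\})\cap\lambda$, which is a $\lambda$-hull closed under $F$. Let $D$ be the club of $\alpha\in(\kappa,\lambda)$ with $\cl(\alpha)=\alpha$.

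Given $x\in S$ and a sequence $\vec t=\langle t_B : B\in\mathcal B\rangle$ of labels from $x$, let $T(x,\vec t\,)$ be the set of $s\in\lambda^{<\omega}$ such that:
\begin{enumerate}
\item[(a)] $\cl(x\cup\ran s)\cap\kappa=x$;
\item[(b)] $\ran s\subseteq P(d_B(x),t_B)$ for each $B\in\mathcal B$;
\item[(c)] $\otp\big(\cl(x\cup\ran s)\cap P(d_B(x),t_B)\big)\le\zeta_{t_B}$ for each $B\in\mathcal B$.
\end{enumerate}
There are at most $\kappa$ sets of this form.

\begin{claim}\label{clm_Cover}
Every strictly increasing $\omega$-sequence $\vec\beta$ from $D$ is a branch of some $T(x,\vec t\,)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm_Cover}]
Let $\alpha=\sup\ran\vec\beta$, so that $\alpha\in D$. Let
\[
S_0=\{x\in S : \Sk(x\cup\{F,\vec\beta\})\cap\kappa=x\},
\]
which is the intersection of $S$ with a club. For $x\in S_0$ put $y(x)=\cl(x\cup\ran\vec\beta)$. Then $y(x)\cap\kappa=x$ and $y(x)\subseteq\alpha$. For $B\in\mathcal B$, let $S_B$ be the set of $x\in S_0$ for which \emph{no} label $t$ from $x$ satisfies
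\begin{equation}\label{eq_GoodLabel}
\ran\vec\beta\subseteq P(d_B(x),t)\quad\text{and}\quad\otp\big(y(x)\cap P(d_B(x),t)\big)\le\zeta_t.
\end{equation}
Any $x\in S_0\setminus\bigcup_{B\in\mathcal B}S_B$ is as required, with suitable labels. Since $\mathcal B$ is finite, it is enough to show that each $S_B$ is nonstationary.

Suppose $S_B$ is stationary. By \eqref{eq_Homog} it reflects to some $W_0\in\wp^*$ with $W_0\subseteq\kappa$ and $B(W_0)=B$. Let
\[
W=\Sk(W_0\cup\{F,\vec\beta\})\cap\lambda.
\]
Because $W_0$ is a directed union of members of $S_0$, we have $W\cap\kappa=W_0$. So $W\in\wp^*$ is a $\lambda$-hull with pattern $B$, and it contains $\alpha$ and every $\beta_m$. Also $n\in B$. Let $t$ be the label given by Lemma~\ref{lem_Labels} for $\alpha$ and $e=\ran\vec\beta$. Choose $x\in S_B\cap[W_0]^\omega$ so large that $d_B(W)\subseteq x$ and $t$ is a label from $x$. Then $d_B(x)=d_B(W)$ by \eqref{eq_Stable}, and $y(x)\subseteq W\cap\alpha$. So $t$ satisfies \eqref{eq_GoodLabel}, contradicting $x\in S_B$.
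\end{proof}

By the claim, Lemma~\ref{lem_Trees} applies. Let $T(x,\vec t\,)$ and $C$ be as in its conclusion. Choose $\alpha\in C\cap\cof(\omega)$ with $c(\alpha)=x$, and a strictly increasing branch $\vec\beta$ of $T(x,\vec t\,)$ with values in $D$ and supremum $\alpha$. Let
\[
y_m=\cl(x\cup\{\beta_0,\dots,\beta_m\}),\qquad y=\bigcup_{m<\omega}y_m.
\]
Then $y$ is a $\lambda$-hull closed under $F$. We have $y\cap\kappa=x$ by (a), and $\sup(y)=\alpha$ because $\alpha\in D$. So $y\in S^c$.

Fix $B\in\mathcal B$, and let $P=P(d_B(x),t_B)=P(d_B(y),t_B)$. By (b), $y\cap P$ is cofinal in $y$. For each $m$ we have $y\cap\beta_m=y_m\cap\beta_m$, since both sets are the image of $x$ under the $\lhd$-least bijection from $\kappa$ onto $\beta_m$. Hence (c) gives
\[
\otp(y\cap P)=\sup_{m<\omega}\otp(y_m\cap\beta_m\cap P)\le\zeta_{t_B}.
\]
So $y$ is $B$-marked, and $y\in S^*$.
\end{proof}

By $\WRP([\lambda]^\omega)$, the set $S^*$ reflects to some $W\in\wp^*$ with $W\subseteq\lambda$. Then $W$ is a $\lambda$-hull and $S$ reflects to $W\cap\kappa$. By Theorem~\ref{thm_Coding}\eqref{item_CodeCof}, $W$ has no countable cofinal subset. If $n\in B(W)$, then $B(W)=B(W\cap\kappa)\in\mathcal B$, so every member of $S^*$ is $B(W)$-marked. This contradicts Lemma~\ref{lem_NoReflect}. Therefore $n\notin B(W)$. Since $W\cap\kappa$ has no largest element, its order type has cofinality $\omega_1$. This proves $\RP([\kappa]^\omega)$.

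Finally, suppose $n=2$, and let $M=\Sk(W)\prec H_{\omega_4}$. Then $M\cap\omega_3=W$ and $c\in M$. The regular uncountable cardinals in $M$ are $\omega_1$, $\omega_2$, and $\omega_3$, so the previous paragraph shows that $M\in\Unif$. For each $y\in S^*\cap[W]^\omega$, Lemma~\ref{lem_Closure}\eqref{item_Gap} gives $\sup(y)\in M$, and so $y\cap\omega_2=c(\sup y)\in M$. Hence $S$ reflects internally to $M\cap H_{\omega_2}$, which is an elementary submodel of $H_{\omega_2}$. \qed

\section{Closing Remarks}\label{sec_Closing}

The following questions are not settled by our results.

\begin{question}\label{q_WRP}
Does $\WRP$ imply $\RP_{\intl}$? Does it imply $\RP([\kappa]^\omega)$ for regular $\kappa>\aleph_\omega$?
\end{question}

\begin{question}
Does $\RP_{\IU}(\theta)$ imply $\RP_{\intl}(\theta)$ for the same $\theta$?
\end{question}

The proof of Theorem~\ref{thm_Single} relies on $\kappa<\aleph_\omega$ for the induction in Lemma~\ref{lem_Labels}, and for the finiteness of the set of patterns. We end with a restriction on any model giving a negative answer to the first part of Question~\ref{q_WRP}: it must have a great deal of stationary reflection at cofinalities above $\omega_1$.

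\begin{theorem}
Suppose $\WRP$ holds and $\RP_{\intl}(\theta)$ fails. Then for every regular $\lambda>|H_\theta|$ and every stationary $A\subseteq\lambda\cap\cof(\omega)$, there is a $\gamma<\lambda$ with $\cf(\gamma)\ge\omega_2$ such that $A\cap\gamma$ is stationary in $\gamma$.
\end{theorem}

\begin{proof}
Suppose $\lambda$ and $A$ form a counterexample. By splitting $A$, choose a coding function $c:\lambda\to[H_\theta]^\omega$ that takes the value $\emptyset$ outside $A$. Let $S\subseteq[H_\theta]^\omega$ be stationary, and form $S^c$ with $Z=H_\lambda$. By Theorem~\ref{thm_Coding} and WRP, $S^c$ reflects to some $W\in\wp^*$ with $W\prec(H_\lambda,\in,c,A)$.

Let $y\in S^c\cap[W]^\omega$ with $y\cap H_\theta\neq\emptyset$, and let $\alpha=\sup(y\cap\lambda)$. Then $\alpha\in A$ and $\alpha<\sup(W\cap\lambda)$. Suppose $\alpha\notin W$. By Lemma~\ref{lem_Closure}\eqref{item_Gap}, the least ordinal $\alpha^*$ of $W$ above $\alpha$ has cofinality at least $\omega_2$. So $W$ contains a club subset of $\alpha^*$ disjoint from $A$. By the same lemma $\alpha$ lies in this club, which is absurd. Hence $\alpha\in W$, and $y\cap H_\theta=c(\alpha)\in W$. Thus $S$ reflects internally to $W\cap H_\theta$. Since $S$ was arbitrary, $\RP_{\intl}(\theta)$ holds, a contradiction.
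\end{proof}

\end{document}
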